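# An upper bound on the energy of open universes in 2+1 dimensional gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Menotti and Seminara proved that in 2+1 dimensional gravity the dominant energy condition makes the mass inside a widening Wilson loop increase up to the value 1/4G. Beyond that value the energy-momentum may become space-like, as for a Gott pair. We show that on a complete open initial surface the critical value cannot be passed unless the surface is exhausted by domains with strictly outer trapped boundary. On the plane this criterion for trapping is necessary and sufficient. No symmetry, fall-off, slicing or genericity condition is imposed. In the absence of trapped curves every subsystem has causal energy-momentum and the total rest mass is at most 1/4G, with equality only for slices of static, asymptotically closing cones. A space-time with a complete open Cauchy surface containing a Gott-like subsystem is null geodesically incomplete.

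## I. Introduction

In 2+1 dimensions the mass of a gravitating system is an angle, and its energy-momentum is read from the Lorentz holonomy of a surrounding loop [1]. An angle has a critical value, 2π, which corresponds to the mass 1/4G. An energy theorem in this dimension should therefore give an upper bound as well as a lower one.

The lower bound was obtained by Menotti and Seminara [2], who extended the point-particle analysis of Carroll, Farhi, Guth and Olum [3] to all matter obeying the dominant energy condition (DEC). As the loop widens, the energy-momentum stays future directed and the mass grows until it reaches 1/4G. Then either the deficit angle exceeds 2π or the energy-momentum becomes space-like, as in Gott's solution [4]. These works exclude both possibilities when the total momentum at infinity is assumed to be time-like and below the critical value. They do not say what happens to an open universe without that assumption.

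Later results also need information at infinity or a special slice. Ashtekar and Varadarajan [5] obtained the bound 1/4G for asymptotically conical data; see also [6]. On a complete slice of non-negative curvature, such as a maximal one, the bound on the total curvature is Cohn-Vossen's inequality [7,8]. Galloway, Schleich and Witt [9] used Jang's equation to restrict the topology and exclude marginally trapped curves inside an untrapped outer boundary. The condensation theorem of Schoen and Yau [10] produces horizons, but from a pointwise lower bound on the density over a large region. Carlotto and Alaee, Lesourd and Yau [11] determined the conformal type of complete stable marginally trapped surfaces, and the latter authors proved a Cohn-Vossen type inequality for them. That inequality does not control the boost part of the holonomy, which is what distinguishes a Gott-like system.

Here we remove all conditions at infinity other than completeness. By an *open universe* we mean a smooth initial data set $(\Sigma,g,K)$ obeying the DEC $\mu\ge|J|$, where $\Sigma$ is connected, oriented, non-compact and without boundary, and $g$ is complete.

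A *trapped domain* is a non-empty compact domain with smooth boundary such that $\theta_+<0$ on the whole boundary, or $\theta_-<0$ on the whole boundary. Here $\theta_+$ and $\theta_-$ are the expansions of the outgoing light rays to the future and to the past.

A smooth closed disc $D\subset\Sigma$ is *supercritical* if parallel transport around it advances some null direction by more than a full turn. This covers both of the possibilities found in [2].

**Theorem 1.** *If an open universe contains a supercritical disc, then every compact subset of it lies in a trapped domain. Conversely, if $\Sigma$ is a plane and contains a trapped domain, it contains a supercritical disc.*

Let $M(D)$ be the mass defined by the holonomy, and let $m(D)=\int_D\sqrt{\mu^2-|J|^2}\,dA$ be the rest mass of the matter.

**Theorem 2.** *Suppose that an open universe has no trapped domain. Then:*

1. *No disc has space-like energy-momentum, and every disc obeys $m(D)\le M(D)\le 1/4G$.*
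2. *$m(\Sigma)\le 1/4G$, and $\Sigma$ is a plane if $m(\Sigma)>0$.*
3. *$m(\Sigma)=1/4G$ if and only if the data are those of a space-like graph in $-dt^2+\bar g$, where $\bar g$ is a complete metric on the plane with non-negative curvature of total integral $2\pi$.*

**Corollary.** *Let a space-time obeying the DEC have an open universe as a Cauchy surface. If this surface contains a supercritical disc, or has rest mass greater than $1/4G$, then the space-time is null geodesically incomplete.*

Sect. II expresses supercriticality as a differential inequality along the loop. Sect. III shows that this inequality is incompatible with a complete solution of Jang's equation, which is the main step, and proves Theorem 1. Sect. IV contains the consequences for the energy. The two constructions needed to produce the Jang solution are given in the appendices.

## II. Energy and the critical holonomy

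We set $8\pi G=1$, so that the critical mass is $2\pi$. With $\mathcal K$ the Gauss curvature of $g$, the constraints are

$$\mu=\mathcal K+\det K,\qquad J=\operatorname{div}K-d\operatorname{tr}K. \tag{1}$$

The Lorentzian bundle $E=\mathbb Rn\oplus T\Sigma$ carries the metric connection

$$\nabla_Xn=K(X),\qquad \nabla_XY=\nabla^g_XY+K(X,Y)\,n .$$

The inclusion $\iota:T\Sigma\to E$ is torsion free: $d^\nabla\iota=0$. The momentum density $\mathcal P=\mu n-J^\sharp$ is future causal or zero. Hence the two-form $Q(V)=-\langle\mathcal P,V\rangle\,dA$ is non-negative for every future causal $V$.

Let $(e_0,e_1,e_2)$ be an oriented orthonormal frame of $E$ with $e_0$ future directed. Put $\ell=e_0+e_1$ and

$$\alpha=\langle\nabla e_0,e_1\rangle,\quad \sigma=\langle\nabla e_0,e_2\rangle,\quad \omega=\langle\nabla e_1,e_2\rangle,\quad \beta=\omega+\sigma=\langle\nabla\ell,e_2\rangle .$$

Then

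$$d\omega-\alpha\wedge\sigma=-Q(e_0),\qquad d\beta-\alpha\wedge\beta=-Q(\ell). \tag{2}$$

For $e_0=n$ these are the constraints (1). They hold in every frame because the left-hand sides are components of the curvature of $\nabla$.

The form $\beta$ depends only on $\ell$, and rescaling $\ell$ multiplies it by the same positive factor. Along a positively oriented boundary with outer normal $\nu$, unit tangent $\tau$ and geodesic curvature $k$, the choice $\ell=n\pm\nu$ gives

$$\beta(\tau)=k\pm K(\tau,\tau)=\theta_\pm . \tag{3}$$

On a disc $D$, label the future null directions by an angle $x$ relative to a frame defined on all of $D$. Parallel transport once around $\partial D$, in the positive sense, gives an increasing map $W:\mathbb R\to\mathbb R$ with $W(x+2\pi)=W(x)+2\pi$. This is the Wilson loop lifted to the universal cover of the Lorentz group. Changing the frame or the base point conjugates it. We define

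$$M(D)=\lim_{k\to\infty}\frac{W^k(x)-x}{k},$$

and $D$ is supercritical when $W(x)>x+2\pi$ for some $x$. This condition is open in the data.

We shall use the evolution equation of [2, Sect. III]. Let discs $D_s$ grow from a point with normal speed $c>0$. In a frame parallel along the track of the base point, $W^{-1}\partial_sW$ is the generator dual to $\oint c\,\mathcal P$, where the integrand is transported along $\partial D_s$ to the base point. This has two consequences.

(a) Each $W(x)$ is non-decreasing in $s$. It increases strictly for some $x$ if $\mathcal P\not\equiv0$ on $\partial D_s$. It increases strictly for all $x$ if $\mathcal P$ is time-like somewhere on $\partial D_s$.

(b) If $0<M<2\pi$, the holonomy is a rotation about a future unit vector $\xi$, which extends to a parallel field along the loop, and

$$\frac{dM}{ds}=-\oint c\,\langle\xi,\mathcal P\rangle\ \ge\ \frac{dm}{ds}. \tag{4}$$

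Equality holds only if $\mathcal P$ is proportional to $\xi$ along the loop.

For a disc that is not supercritical we thus have $x\le W(x)\le x+2\pi$, and three cases occur.

*Case 1.* $M=0$. The map $W$ has a fixed point, and the energy-momentum is zero or future null.

*Case 2.* $0<M<2\pi$. The energy-momentum is future time-like, with mass $M$.

*Case 3.* $M=2\pi$. Now $W(x)=x+2\pi$ for some $x$. This is the critical point of [2].

A space-like energy-momentum means a hyperbolic $W$. Then $W(x)-x-2\pi k$ changes sign for some integer $k$, and $k\ge1$ by (a). Such a disc is supercritical.

**Lemma 1.** *$D$ is supercritical if and only if there is a future null field $\ell$ along $\gamma=\partial D$, of winding number one, with $\beta(\dot\gamma)<0$ everywhere.*

*Proof.* Parametrize $\gamma$ with period 1. For a null field with angle $y(\lambda)$ we have $\beta(\dot\gamma)=\dot y-V(\lambda,y)$, where $V$ is smooth and periodic in both variables and $\dot y=V$ is parallel transport.

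Suppose $W(x)>x+2\pi$, and solve $\dot y=V-\varepsilon$ with $y(0)=x$. As $\varepsilon$ increases from $0$ to $\infty$, $y(1)$ passes continuously from $W(x)$ to $-\infty$. The value of $\varepsilon$ for which $y(1)=x+2\pi$ gives the required field.

Conversely, if $\dot y<V$ and $y(1)=y(0)+2\pi$, comparison of the two equations gives $W(y(0))>y(0)+2\pi$. ∎

The converse part of Theorem 1 follows at once. In a plane, the outermost boundary curve of a component of a trapped domain bounds a disc, and (3) and Lemma 1 apply to that disc.

## III. A trapping theorem in 2+1 dimensions

For a function $f$ put $v=\sqrt{1+|df|_g^2}$ and $\bar g=g+df^2$. Jang's operator is

$$\mathcal Jf=\operatorname{tr}_{\bar g}\big(v^{-1}\operatorname{Hess}_gf+K\big).$$

A *complete Jang solution* is a smooth solution of $\mathcal Jf=0$ on a connected open set $U\subset\Sigma$ for which $\bar g$ is complete. The set $U$ need not be all of $\Sigma$, and it is necessarily non-compact.

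**Proposition 2.** *If the data obey the DEC and $U$ carries a complete Jang solution, then $U$ contains no supercritical disc. Moreover $U$ is a plane unless $\mathcal P\equiv0$ on $U$.*

*Proof.* We first use $f$ to choose a Lorentz gauge. Put

$$e_0=vn+\operatorname{grad}f,\qquad \pi X=X+df(X)\,e_0 .$$

Then $e_0$ is a future unit vector, and $\pi$ is an isometry from $(TU,\bar g)$ onto $e_0^\perp$. The tensor

$$\kappa(X,Y)=\langle\nabla_Xe_0,\pi Y\rangle=(\operatorname{Hess}_gf+vK)(X,Y)$$

is symmetric, and Jang's equation says that it is $\bar g$-traceless.

For the rest of the proof, norms, the Hodge star and the Laplacian refer to $\bar g$. Take an oriented $\bar g$-orthonormal frame $(\nu,\tau)$ and set $e_1=\pi\nu$, $e_2=\pi\tau$. Then $\alpha=\kappa(\cdot,\nu)$ and $\sigma=\kappa(\cdot,\tau)$, so that

$$\sigma=-*\alpha. \tag{5}$$

The first equation of (2) becomes

$$d\omega=-F\,d\bar A,\qquad F\,d\bar A=Q(e_0)+|\alpha|^2d\bar A . \tag{6}$$

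The function $F\ge0$ does not depend on $\nu$, since $|\alpha|^2=|\kappa|^2/2$.

We next bound the integral of $F$. The torsion condition reads $d^\nabla\pi=-df\wedge\nabla e_0$. In terms of the coframe $(\vartheta^1,\vartheta^2)$ dual to $(\nu,\tau)$ it gives

$$d\vartheta^1+\vartheta^2\wedge\omega=-df\wedge\alpha,\qquad d\vartheta^2-\vartheta^1\wedge\omega=-df\wedge\sigma .$$

Hence $\omega$ differs from the Levi-Civita form of $\bar g$ by the globally defined form

$$\zeta=df(\nu)\,\sigma-df(\tau)\,\alpha .$$

Because $|df|<1$, we obtain

$$\bar{\mathcal K}\,d\bar A=F\,d\bar A+d\zeta,\qquad |\zeta|^2\le|\alpha|^2\le F. \tag{7}$$

Let $0<a<1$ and let $\phi$ have compact support. Integrating by parts and using $2a|\phi||d\phi||\zeta|\le|d\phi|^2+a^2\phi^2|\zeta|^2$, we find

$$\int\big(|d\phi|^2+a\bar{\mathcal K}\phi^2\big)\,d\bar A\ \ge\ a(1-a)\int F\phi^2\,d\bar A . \tag{8}$$

We now apply a theorem of Bérard and Castillon [12, Theorem 1.2]. Suppose that $-\Delta+a\bar{\mathcal K}-q\ge0$, with $q\ge0$, on a complete non-compact oriented surface. Suppose also that $a>1/4$, or that $0<a<1/4$ and the area growth is at most quadratic. Then the area growth is at most quadratic, the surface is conformal to $\mathbb C$ or $\mathbb C^*$, and $\int q\le2\pi a\chi$.

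Use this first with $a=1/2$, which gives the area growth, and then let $a\to0$. The result is

$$\int_UF\,d\bar A\le2\pi\chi(U). \tag{9}$$

If $U\cong\mathbb C^*$, then $F\equiv0$. Hence $\mathcal P\equiv0$ and every disc has trivial holonomy. We may therefore assume $U\cong\mathbb C$.

Inequality (9) limits only the rotational part of the connection, and we still have to control the boosts. Suppose that $D\subset U$ is supercritical. Identify $A=U\setminus\operatorname{int}D$ conformally with $\{|z|\ge1\}$; the identification is smooth up to $\gamma=\partial D$.

Rescale the null field of Lemma 1 to the form $\ell=e_0+\pi\nu$, and extend the unit field $\nu$ to $A$. Since $\nu$ has winding number one, (6) and (9) give

$$c_0:=\oint_\gamma\omega=2\pi-\int_DF\,d\bar A\ \ge\ \int_AF\,d\bar A . \tag{10}$$

We claim that the Neumann problem

$$\Delta\rho=F\ \text{ on }A,\qquad *d\rho(\dot\gamma)=-\omega(\dot\gamma)\ \text{ on }\gamma \tag{11}$$

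has a solution that is *bounded above*. The kernel

$$\mathsf G(z,z')=\frac1{2\pi}\log\left(\Big|1-\frac z{z'}\Big|\,\Big|1-\frac1{z\bar z'}\Big|\right)$$

is a Green function on $A$ with zero normal derivative on $\gamma$. It satisfies $2\pi\mathsf G\le\log(4|z|)$, and for fixed $z$ it tends to zero as $z'\to\infty$. Thus (11) is solved by

$$\rho(z)=\int_A\mathsf G(z,z')F(z')\,d\bar A(z')-\frac{c_0}{2\pi}\log|z|+\rho_0(z),$$

where $\rho_0$ is a bounded harmonic function accounting for the mean-zero part of the boundary data. By (10), $\rho$ is bounded above.

The form $\omega+*d\rho$ is closed and vanishes along $\gamma$. It therefore equals $-dy$ for a function $y$ with $y|_\gamma=0$. Rotate $\nu$ by the angle $y$. This leaves $\ell$ unchanged on $\gamma$ and makes $\omega=-*d\rho$. By (5) we then have

$$\beta=-*(d\rho+\alpha).$$

The second equation of (2) now contains a perfect square:

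$$d(e^\rho\beta)=e^\rho\big[(d\rho+\alpha)\wedge\beta-Q(\ell)\big]=-e^\rho\big[\,|\beta|^2d\bar A+Q(\ell)\big]. \tag{12}$$

This can be viewed as a form of Witten's identity [13], with $e^\rho\ell$ playing the role of the square of a spinor.

Take $\phi=\max(0,\,1-T^{-1}\log|z|)$. Stokes' theorem and (12) give

$$-\oint_\gamma e^\rho\beta=\int_Ad(\phi^2e^\rho\beta)\le\int_Ae^\rho\big(2\phi|d\phi||\beta|-\phi^2|\beta|^2\big)d\bar A\le\frac{2\pi}{T}\sup_Ae^\rho .$$

The left-hand side is positive by Lemma 1 and does not depend on $T$. Letting $T\to\infty$ gives a contradiction. ∎

It remains to construct a complete Jang solution over the disc. The obstacle is that approximate solutions can become vertical along marginally trapped curves that cross $D$, including non-compact ones. Such curves cannot enter a region where $\mu>|J|$, so we first make the DEC strict.

Let $O\supset D$ be a connected, relatively compact open set with smooth boundary.

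**Lemma 3.** *Suppose that $D$ is supercritical, or that $\mu>|J|$ at an interior point of $D$. Then there are data $(g',K')$, arbitrarily close to $(g,K)$ in $C^2$, with the following properties.*

1. *$\mu'>|J'|$ on $O$.*
2. *Outside $D$, $(g',K')=(e^{2\varphi}g,e^\varphi K)$. The smooth function $\varphi$ vanishes outside $O$. Inside $O$ and near $\partial O$, it is a function of the distance from $\partial O$ with negative derivative.*

**Proposition 4.** *For these data and any compact $C\subset O$, at least one of the following holds.*

(A) *$(g',K')$ has a complete Jang solution on a set $U\supset C$.*

(B) *$C$ lies in a trapped domain of the original data $(g,K)$.*

These two statements are proved in Appendices A and B.

*Proof of Theorem 1.* Given a supercritical disc $D$ and a compact set $C$, choose $O\supset C\cup D$. Take $(g',K')$ so close to $(g,K)$ that $D$ is still supercritical. The new data are complete and obey the DEC. Apply Proposition 4 to $C\cup D$. Alternative (A) contradicts Proposition 2, so (B) holds. ∎

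## IV. The energy bound and geodesic incompleteness

*Proof of Theorem 2.* By Theorem 1 no disc is supercritical, so only Cases 1–3 of Sect. II occur.

Along a growing family of discs, $M$ is continuous and non-decreasing. On an interval where $M=0$ the rest mass is constant, since otherwise (a) would remove all fixed points of $W$. On an interval where $M=2\pi$ it is also constant, since otherwise (a) would produce a supercritical disc. Together with (4), this shows that $M-m$ is non-decreasing. This proves part 1.

The complement of the cut locus of a point is an open cell of full measure. Exhausting it by discs gives $m(\Sigma)\le2\pi$.

If $m(\Sigma)>0$, then $\mu>|J|$ somewhere, and Lemma 3 applies to a small disc around that point. Let $C$ be any closed curve and choose $O$ to contain it. Alternative (B) is excluded by hypothesis. By (A) and Proposition 2, $C$ lies in an open set homeomorphic to a plane. Hence $\Sigma$ is simply connected, which proves part 2.

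Now suppose $m(\Sigma)=2\pi$. Exhaust $\Sigma$ by discs $D_s$ growing from a point where $\mu>|J|$. The function $M-m$ starts at zero, is non-decreasing, and has a non-positive limit. So it vanishes identically, and $M>0$ for $s>0$.

While $M<2\pi$, equality in (4) makes $\mathcal P$ proportional to the axis $\xi$. By the evolution equation, $\xi$ is then parallel along the track of the base point. That track is arbitrary, so $\xi$ is a parallel field.

If $M$ reaches $2\pi$ at a finite $s$, then $W(x)=x+2\pi$ identically at that value. By (a) there is no matter outside that disc, and $\xi$ extends to a parallel field on all of $\Sigma$.

Since $\iota$ is torsion free, the one-form $\langle\xi,\iota\rangle$ is closed, and we write it as $df$. Then $\xi$ is the vector $e_0$ of Sect. III, and $\kappa=\zeta=0$. Thus $\nabla$ is the connection of the product $-dt^2+\bar g$, and the data are those of the graph $t=-f$. The metric $\bar g\ge g$ is complete, and (6) and (7) give $\bar{\mathcal K}\,d\bar A=\sqrt{\mu^2-|J|^2}\,dA$. This identity also proves the converse in part 3. ∎

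*Proof of the Corollary.* By Theorems 1 and 2 there is a trapped domain $Z$. Reversing time if necessary, assume $\theta_+<0$ on $\partial Z$.

We use Penrose's argument in its outer trapped form [14]. If all future null geodesics were complete, Raychaudhuri's equation would force the outgoing generators to leave $\partial J^+(Z)$ within a uniformly bounded affine length. This achronal boundary would then be compact. Its projection to $\Sigma$ along a time-like flow would be both open and compact, which is impossible because $\Sigma$ is connected and non-compact. ∎

Three examples show that the statements are sharp.

- Let $\bar g$ be a convex cap joined smoothly to a half-cylinder. The space-time $-dt^2+\bar g$ is complete, and its large discs have $W(x)=x+2\pi$. So the critical value is attained without trapping.
- The dust universe $-dt^2+t^2(dx^2+dy^2)$, $t>0$, has infinite rest mass and is future null complete. So incompleteness can be asserted only in one time direction.
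- The static product $\mathbb R\times S^2$ is complete and has supercritical discs. So the Corollary requires an open Cauchy surface.

## V. Conclusions

On a complete open slice, both continuations past the mass $1/4G$ found in [2] force trapped curves around every compact set. If the slice is a Cauchy surface, they force null incompleteness. The hypothesis of a time-like total momentum can therefore be replaced by the absence of trapped curves. Under that condition the causal character of the energy-momentum, the upper bound on the mass and its equality case all follow without any asymptotic structure.

A non-negative cosmological constant is covered by including it in $\mu$. The anti de Sitter case is not treated here. We have also not determined whether the Corollary remains true when the Cauchy surface is incomplete as a Riemannian manifold.

## Appendix A

We prove Lemma 3. The conformal step is of the type used by Lohkamp [15]. The role of Killing data as the obstruction to improving the DEC is familiar from work of Corvino, Huang and Lee [16]. In the present dimension the obstruction can be read directly from the holonomy.

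Under $(g,K)\mapsto(e^{2\varphi}g,e^\varphi K)$, in frames with $e_0=n$, the forms $\alpha$ and $\sigma$ are unchanged and $\omega\mapsto\omega+*d\varphi$. By (2) and (3), for $\ell=n+\nu$,

$$Q(\ell)\mapsto Q(\ell)+\big(-\Delta\varphi+K(\nu,\operatorname{grad}\varphi)\big)dA,\qquad \theta_\pm\mapsto e^{-\varphi}(\theta_\pm+\partial_\nu\varphi). \tag{A1}$$

Choose a small open ball $B$ with closure in $\operatorname{int}D$. If $\mu>|J|$ somewhere in $\operatorname{int}D$, choose it so that $\mu>|J|$ on $\bar B$.

Let $\delta$ be a smooth function on $\bar O$ that is positive in $O$, equals the distance from $\partial O$ near $\partial O$, and has all its critical points in $B$. To obtain it, take a Morse function and move its critical points into $B$ by a diffeomorphism.

Put $\varphi_0=-e^{-\lambda/\delta}$ in $O$ and $\varphi_0=0$ outside. In $O$,

$$-\Delta\varphi_0=e^{-\lambda/\delta}\big[(\lambda^2\delta^{-4}-2\lambda\delta^{-3})|d\delta|^2+\lambda\delta^{-2}\Delta\delta\big],\qquad |d\varphi_0|=\lambda\delta^{-2}e^{-\lambda/\delta}|d\delta| .$$

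For large $\lambda$ it follows that, for every unit $\nu$,

$$u_0:=-\Delta\varphi_0+K(\nu,\operatorname{grad}\varphi_0)>0\quad\text{over }O\setminus B. \tag{A2}$$

To deal with $B$ we vary the connection and the frame. Define the cross product on $E$ by $\langle u\times v,w\rangle=\operatorname{vol}(u,v,w)$. The curvature of $\nabla$ is then $-(\mathcal P\times{})\,dA$.

Call a pair $(a,b)$ of $E$-valued one-forms, compactly supported in $\operatorname{int}D$, *admissible* if

$$d^\nabla b+a\times\iota=0,$$

where the wedge product is understood. The map $a\mapsto a\times\iota$ is pointwise onto the $E$-valued two-forms, because $\nu^\perp+\tau^\perp=E$. Hence every $b$ belongs to an admissible pair.

For the same reason, an admissible pair extends to a torsion-free family

$$\iota_\varepsilon=\iota+\varepsilon b,\qquad \nabla_\varepsilon=\nabla+\big(\varepsilon a+O(\varepsilon^2)\big)\times{},$$

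which is unchanged outside $D$. For small $\varepsilon$ this family defines initial data $(g_\varepsilon,K_\varepsilon)$ with

$$Q_\varepsilon(\ell)=Q(\ell)+\varepsilon u_a\,dA+O(\varepsilon^2),\qquad u_a\,dA=\langle d^\nabla a,\ell\rangle .$$

Let $\mathcal Z$ be the compact set of null vectors $\ell=n+\nu$ over $D$ with $Q(\ell)=0$. We claim that some admissible pair satisfies

$$u_0+u_a>0\quad\text{on }\mathcal Z. \tag{A3}$$

If $\mathcal Z$ has no point over $B$, take $a=b=0$. In the remaining case $\mu=|J|$ throughout $D$, and $D$ is supercritical by hypothesis.

Suppose that (A3) fails. The Hahn–Banach theorem separates the affine space $\{u_0+u_a\}$ from the open cone of positive continuous functions on $\mathcal Z$. This gives a probability measure $\mathfrak m$ on $\mathcal Z$ with

$$\int u_a\,d\mathfrak m=0\ \text{ for all admissible pairs},\qquad \int u_0\,d\mathfrak m\le0 .$$

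By (A2), $\mathfrak m$ has positive mass over $B$. Pushing $\ell\,\mathfrak m$ forward to $\operatorname{int}D$ gives an $E$-valued distribution $V$. It is non-zero because $\langle\ell,n\rangle=-1$. It satisfies $\int\langle V,d^\nabla a\rangle=0$ for all admissible pairs.

Taking $b=0$, we see that this functional of $a$ vanishes on the kernel of $a\mapsto a\times\iota$. So there is a distributional section $\Omega$ such that

$$\int\langle V,d^\nabla a\rangle=\int\langle\Omega,a\times\iota\rangle\quad\text{for all }a .$$

Taking $b$ arbitrary gives $\int\langle\Omega,d^\nabla b\rangle=0$, that is, $\nabla\Omega=0$. If $\Omega=0$, then $\nabla V=0$. Parallel distributions are smooth, so in either case $E$ has a non-zero parallel section over $D$.

The curvature annihilates this section, so $\mathcal P$ is everywhere proportional to it. If $\mathcal P\equiv0$ on $D$, then $W$ is the identity. Otherwise the section is null, and its direction is a fixed point of $W$. An increasing map that commutes with translation by $2\pi$ and has a fixed point satisfies $W(x)<x+2\pi$ for all $x$. This contradicts supercriticality and proves (A3).

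Finally, put $\varphi=\varepsilon\varphi_0$ and $(g',K')=(e^{2\varphi}g_\varepsilon,e^\varphi K_\varepsilon)$. Over $D$,

$$Q'(\ell)=Q(\ell)+\varepsilon(u_0+u_a)\,dA+O(\varepsilon^2).$$

By (A3) and compactness, this is positive for all $\ell$ when $\varepsilon>0$ is small. Over $O\setminus D$, positivity follows from the exact formula (A1) and from (A2). This proves Lemma 3.

## Appendix B

We prove Proposition 4. We use the regularization and blow-up method of Schoen and Yau [17], in the form developed by Eichmair [18]. The regularizing term depends on position, as in [19], and this removes the need for an outer barrier. Until the last step all quantities refer to $(g',K')$, and we omit the primes.

*1. The regularized equation.* Exhaust $\Sigma$ by smooth domains $\bar O\subset\Omega_1\Subset\Omega_2\Subset\cdots$. Embed $\Omega_{j+2}$ in a closed surface $S_j$, and extend the data smoothly from a neighbourhood of $\bar\Omega_{j+1}$.

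Let $h_j>0$ be a smooth function on $S_j$ that equals $1/j$ on $\Omega_j$. On a fixed neighbourhood of $S_j\setminus\Omega_{j+1}$, let it equal a large constant, to be chosen below. For $\eta>0$ consider

$$\mathcal Jf=\Theta(p,f),\qquad \Theta(p,t)=h_j(p)\tanh t+\eta t . \tag{B1}$$

The maximum principle gives $\eta|f|\le\max|\operatorname{tr}K|$. Differentiate (B1) along $\operatorname{grad}f$ at a maximum of $|df|^2$. This gives $\eta|df|^2\le C|df|$, where $C$ depends on the curvature, $\nabla^gK$ and $dh_j$.

Both estimates persist when $K$ is replaced by $sK$ with $0\le s\le1$. The linearization is invertible because $\Theta_t>0$. Standard elliptic estimates and the continuity method, starting from $f=0$ at $s=0$, therefore give a smooth solution.

On a small ball $B_r(p)$, the function $\psi=-\log(1-\operatorname{dist}_p^2/r^2)$ satisfies $|\mathcal J(\pm\psi)|\le C_r$. The constant depends only on $r$ and the data on the ball. At a maximum point $p'$ of $f-\psi$ we have

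$$\Theta(p',f(p'))\le C_r,\qquad f(p)\le f(p').$$

The analogous inequalities hold at a minimum of $f+\psi$. Hence $\eta|f(p)|\le C_r$. Moreover $|f(p)|\le1$ if $h_j\tanh1>C_r$ on the ball.

Choose the constant value of $h_j$ so that $|f|\le1$ outside $\Omega_{j+1}$ for all $\eta$. The mean curvature of the graphs is bounded on $S_j$ uniformly in $\eta$. Over each compact subset of $\Sigma$ it is also bounded uniformly in large $j$.

*2. Compactness and stability.* Let $\mathcal G\subset S_j\times\mathbb R$ be a subgraph whose boundary has mean curvature bounded by $C$. The divergence theorem shows that $\mathcal G$ is $C$-almost minimizing. This means that a compactly supported change to $\mathcal G'$ lowers the perimeter by at most $C\operatorname{vol}(\mathcal G\,\triangle\,\mathcal G')$.

We use the following compactness theorem [18, Appendix A]. In a three-manifold, a sequence of sets that are almost minimizing with locally uniform constants has a subsequence converging locally in $L^1$ to a set with the same property. The limit boundary is properly embedded, and the boundaries converge to it locally in $C^{1,\alpha}$ with multiplicity one. In the applications below, the prescribed mean curvature equation makes the convergence smooth.

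On a boundary $\Gamma$ with outer normal $N$ and $H=\operatorname{div}_\Gamma N$, equation (B1) reads

$$H-\operatorname{tr}_\Gamma K=-\Theta .$$

Put $w=\langle N,\partial_t\rangle\ge0$. The variation formula for the null expansion [20], applied to vertical translations, gives

$$-\Delta w+2\langle X,\nabla w\rangle+\big(\mathcal K_\Gamma+\operatorname{div}X-|X|^2-P\big)w=\Theta_t . \tag{B2}$$

Here $X$ is the tangential part of $-K(N,\cdot)$, and the smooth function $P$ satisfies

$$P\ge\mu-|J|-|\Theta\operatorname{tr}K|-|d\Theta| .$$

When $w>0$, multiply (B2) by $\phi^2/w$, integrate, and complete the square in $X-\nabla\log w$. This gives the Schoen–Yau inequality

$$\int_\Gamma(P-\mathcal K_\Gamma)\phi^2\le\int_\Gamma|\nabla\phi|^2 . \tag{B3}$$

*3. The limit $\eta\to0$.* For fixed $j$, a subsequence of the subgraphs converges to a downward closed set $\mathcal G_j$. Its smooth boundary $\Gamma_j$ satisfies the equation with $\Theta=h_j\tanh t$.

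At a zero of $w$, (B2) would give $\Theta_t=-\Delta w\le0$, which is false. So $w>0$, and $\Gamma_j$ is the graph of a function $f_j$ on an open set $U_j$. Since $\Gamma_j$ is closed, $|f_j|\to\infty$ at $\partial U_j$.

The complement of $U_j$ consists of two disjoint closed subsets of $\Omega_{j+1}$. Over the first, $Z_j^-$, the whole vertical line lies in $\mathcal G_j$. Over the second, $Z_j^+$, it lies in the complement of $\mathcal G_j$.

Translating $\mathcal G_j$ downwards to infinity gives $Z_j^-\times\mathbb R$ in the limit. Translating it upwards gives the complement of $Z_j^+\times\mathbb R$. By the compactness theorem, $Z_j^\pm$ are smooth compact domains, possibly empty. Since $\tanh t\to\pm1$, the equation passes to

$$\theta_\pm=-h_j<0\quad\text{on }\partial Z_j^\pm . \tag{B4}$$

*4. The limit $j\to\infty$.* For large $i$, the set $O_i=\{p\in O:\delta(p)>1/i\}$ is connected and contains $C\cup D$. We claim that $|df_j|$ is bounded on $U_j\cap\bar O_i$, uniformly for large $j$.

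If not, translate vertically so that points with $w\to0$ lie at height zero, and pass to a limit. The limit surface has $\Theta=0$, and $w=0$ at a point over $\bar O_i$. By (B2) and the strong maximum principle, the component through that point is vertical. It is therefore a complete flat plane or cylinder.

On this component (B3) passes to

$$\int(\mu-|J|)\phi^2\le\int|\nabla\phi|^2 .$$

Logarithmic cut-offs make the right-hand side arbitrarily small. Thus $\mu=|J|$ on the component, which contradicts the strict DEC on $O$. The claim follows.

The gradient bound prevents $f_j$ from diverging along a path in $\bar O_i$. So for large $j$, the set $\bar O_i$ lies entirely in one of $U_j$, $Z_j^+$, $Z_j^-$. Fix $i$. There are two cases.

*Case 1.* $\bar O_i\subset U_j$ for infinitely many $j$. Normalize $f_j$ to vanish at a point of $O_i$ and pass to a limit. The component of the limit surface that lies over $\bar O_i$ has $w>0$ by the strong maximum principle. It is part of the boundary of a downward closed set, so it is a graph. It solves $\mathcal Jf=0$. It is complete because it is properly embedded in the complete manifold $\Sigma\times\mathbb R$. This is alternative (A).

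*Case 2.* Along a subsequence, $\bar O_i\subset Z_j$, where $Z_j=Z_j^\pm$ with a fixed sign. The same inclusion then holds for each $\bar O_{i'}$ with $i'>i$, once $j$ is large.

By the compactness theorem, a further subsequence of the $Z_j$ converges to a domain containing $\bar O$, with $C^1$ convergence of the boundaries. Wherever the limit boundary meets $\bar O$, it is tangent to $\partial O$ and has the same outer normal.

It follows that, for large $j$, every point of $\partial Z_j\cap O$ lies outside $D$ and satisfies $\partial_\nu\varphi>0$. We now restore the primes. By (A1) and (B4), the expansion of $\partial Z_j$ in the original data is

$$\theta_\pm=e^\varphi\theta'_\pm-\partial_\nu\varphi<0$$

at these points. Outside $O$ the two sets of data agree, and (B4) applies directly. Thus $Z_j$ is a trapped domain of $(g,K)$ containing $C$. This is alternative (B), and Proposition 4 is proved.
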